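\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}

\title{Maximum Weight Independent Set in $l(P_6+\mbox{Fork})$-Free Graphs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maximum Weight Independent Set (MWIS) problem is NP-hard for $H$-free graphs unless every component of $H$ is a path or a subdivided claw. It is conjectured to be polynomial in all remaining cases. This is known for $P_6$-free graphs and fork-free graphs, and for some disconnected $H$, such as $l$claw, fork$+l$claw and $P_5+l$claw. Already for $H=2P_4$ only quasi-polynomial algorithms were known.

We show that for any constant $l$, MWIS can be solved in polynomial time for $l(P_6+\mbox{fork})$-free graphs. Hence in every open case of the conjecture, $H$ contains one of the three connected graphs $P_7$, $S_{1,1,3}$, $S_{1,2,2}$. The algorithm lists polynomially many $P_6$-free or fork-free induced subgraphs such that every independent set lies in one of them.

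The same method solves Odd Cycle Transversal for $lP_4$-free graphs in polynomial time, which completes the complexity dichotomy of that problem for $H$-free graphs. We also show that the method has no analogue for $2K_3$-free graphs.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. For $U\subseteq V$, we write $G[U]$ for the subgraph induced by $U$ and $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. We put $N[U]=U\cup N(U)$, and call $A(U)=V\setminus N[U]$ the {\em anti-neighborhood} of $U$. A set is {\em independent} if its vertices are pairwise nonadjacent. The graph $G$ is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. Disjoint union is denoted by $+$, and $lH$ consists of $l$ disjoint copies of $H$.

As usual, $P_k$ and $K_k$ are the chordless path and the complete graph on $k$ vertices. For $i,j,k\ge1$, the {\em subdivided claw} $S_{i,j,k}$ consists of three paths with $i$, $j$ and $k$ edges that share one end. The {\em claw} is $S_{1,1,1}$ and the {\em fork} is $S_{1,1,2}$.

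Given nonnegative vertex weights, the {\em Maximum Weight Independent Set} ({\em MWIS}) problem is to find an independent set of largest total weight. For $H$-free graphs, the basic hardness result is due to Alekseev.

\begin{theo}{\bf \cite{Ale}}
If some component of $H$ is neither a path nor a subdivided claw, then MWIS is {\em NP}-hard for $H$-free graphs. \qed
\end{theo}

For every other $H$, MWIS can be solved in quasi-polynomial time, and a polynomial algorithm is conjectured to exist \cite{GLMPPR}. Such an algorithm is also known when a biclique is forbidden in addition to $H$ \cite{CR}. For connected $H$ and no further restriction, the algorithms for claw-free graphs \cite{Min,Sbi} and $P_5$-free graphs \cite{LVV} have been extended as follows.

\begin{theo}\label{known}{\bf \cite{LM,GKPP}}
MWIS can be solved in polynomial time for fork-free graphs and for $P_6$-free graphs. \qed
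\end{theo}

For disconnected $H$, Brandst\"adt and Mosca \cite{BM} solved MWIS for $l$claw-free graphs by developing Farber's approach to $2K_2$-free graphs \cite{Far}. Brandst\"adt, Lozin and Mosca \cite{BLM} extended this to (fork$+l$claw)-free graphs and $(P_5+l\mbox{claw})$-free graphs. Gartland and Lokshtanov \cite{GL} reduced the problem for any $H$ to the components of $H$, with quasi-polynomial overhead. For $H=lF$ the overhead was lowered to $n^{O(\log n)}$ by Galby, de Lima, Munaro and Nikabadi \cite{GLMN}; see also \cite{NR}. To our knowledge, no polynomial algorithm was known for $2P_4$-free graphs, though there is one if triangles are also forbidden \cite{Mos}.

In this paper we show that for any constant $l$, MWIS can be solved in polynomial time for $l(P_6+\mbox{fork})$-free graphs (Theorem \ref{main}). This contains all the polynomial cases with one forbidden graph listed above, and adds $lP_4$-free, $lP_5$-free, $lP_6$-free and $l$fork-free graphs. No minimal open case is disconnected any longer; the ones that remain are
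\begin{itemize}
\item[ ] $P_7$-free graphs, $S_{1,1,3}$-free graphs, $S_{1,2,2}$-free graphs.
\end{itemize}
We do not settle these, so the full conjecture stays open. Our reduction to the components of $H$ is not a black box, since it uses a structural property of $P_6$-free and fork-free graphs (Section \ref{sec:tame}). Its exponent is very large. As a by-product, we improve the quasi-polynomial algorithm of \cite{GLMN} for Odd Cycle Transversal on $lP_4$-free graphs to a polynomial one (Corollary \ref{oct}).

As in \cite{BM}, we cover all independent sets by polynomially many simpler induced subgraphs. The construction in \cite{BM} relies on a vertex of a claw-free graph having at most two neighbors in an independent set, and this fails for $P_4$-free graphs. We use a packing and covering lemma instead. Its proof is modelled on Ding, Seymour and Winkler \cite{DSW} and on the use of minimax and sampling by Bousquet, Lagoutte and Thomass\'e \cite{BLT}. Hajebi and Spirkl \cite{HS} have a lemma of similar form for graphs without large induced bicliques. We then grow an induced path layer by layer, as Liebenau, Pilipczuk, Seymour and Spirkl \cite{LPSS} do, but with a covering number in place of their measure.

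\section{Independent Sets in $P_6$-Free Graphs and in Fork-Free Graphs}\label{sec:tame}

We first isolate the property of the two classes that we need.

\begin{defi}\label{def:tame}
Let $Y$ be a graph and $I$ an independent set of $Y$. A family ${\cal K}$ of subsets of $V(Y)$ {\em fits} $I$ if there are a graph $Y^+$ on $V(Y)\setminus I$, containing all edges of $Y-I$, and a linear order of its vertices, such that for each vertex $u$ of $Y^+$ the set $F(u)$ consisting of $u$ and its later neighbors in $Y^+$ satisfies:
\begin{enumerate}
\item[$(i)$] No three vertices of $F(u)$ are pairwise nonadjacent in $Y^+$.
\item[$(ii)$] $F(u)$ is contained in a member of ${\cal K}$ that is disjoint from $I$.
\end{enumerate}
A graph $H$ is {\em tame} if for every $H$-free graph $Y$ one can compute in polynomial time a family that fits all independent sets of $Y$.
\end{defi}

Only ${\cal K}$ has to be computed; $Y^+$ and the order may depend on $I$. Induced subgraphs of tame graphs are tame. For $P_6$ we use the main structural result of Grzesik, Klimo\v{s}ov\'a, Pilipczuk and Pilipczuk.

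\begin{theo}\label{pmc}{\bf \cite[Theorem 2]{GKPP}}
For a $P_6$-free graph $Y$ one can compute in polynomial time a family ${\cal F}$ of vertex sets with the following property. For each maximal independent set $J$ of $Y$, one can add edges not incident with $J$ so as to obtain a chordal graph all of whose maximal cliques belong to ${\cal F}$. \qed
\end{theo}

\begin{prop}\label{p6}
$P_6$ is tame.
\end{prop}

{\bf Proof.} Let ${\cal K}$ consist of the sets $\Omega$ and $\Omega\setminus\{v\}$ with $\Omega\in{\cal F}$ and $v\in V(Y)$. Extend $I$ to a maximal independent set $J$, and let $Y^*$ be the chordal graph given by Theorem \ref{pmc}. Take $Y^+=Y^*-I$ with a perfect elimination order. Then $F(u)$ is a clique, and lies in a maximal clique $\Omega$ of $Y^*$. Since $|\Omega\cap I|\le1$, we have $\Omega\setminus I\in{\cal K}$. \qed

\begin{prop}\label{fork}
The fork is tame.
\end{prop}

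{\bf Proof.} Let ${\cal K}$ consist of all unions of two sets of the form $N[w]$ or $N[w]\setminus\{w'\}$. Extend $I$ to a maximal independent set $J$. For $u\notin I$ put $J(u)=N[u]\cap J$, which is nonempty. Join $u$ and $v$ in $Y^+$ if they are adjacent in $Y$ or $J(u)\cap J(v)\ne\emptyset$. Order the vertices by nondecreasing $|J(u)|$. For $x\in J$, the set $C_x=N[x]\setminus I$ is a clique of $Y^+$, and it equals $N[x]$ or $N[x]\setminus\{x\}$.

{\bf Case 1}: $J(u)$ contains two vertices $a,b$.

We claim that $F(u)\subseteq C_a\cup C_b$. Suppose that $v\in F(u)$ and $a,b\notin J(v)$. Since $|J(v)|\ge|J(u)|\ge2$, neither $u$ nor $v$ is in $J$, and there is $d\in J(v)\setminus J(u)$. If $uv\in E(Y)$, then $u,a,b,v,d$ induce a fork. Otherwise there is $c\in J(u)\cap J(v)$, and $u,a,b,c,v$ induce a fork.

{\bf Case 2}: $J(u)=\{x\}$.

If $u=x$, then $F(u)\subseteq C_x$. Otherwise $F(u)\setminus C_x$ is contained in $N[u]\setminus\{x\}$, which is disjoint from $J$. Moreover $F(u)\setminus C_x$ is a clique of $Y^+$: if two of its vertices $v,v'$ were nonadjacent in $Y^+$, then $u,x,v,v',d$ would induce a fork for any $d\in J(v')$.

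In both cases $F(u)$ is covered by two cliques of $Y^+$, and lies in a member of ${\cal K}$ disjoint from $I$. \qed

\section{Independent Sets in $(H_1+\cdots+H_k)$-Free Graphs}

Throughout this section, $H$ is a graph with $h\ge2$ vertices whose components are paths or subdivided claws, $G=(V,E)$ is $H$-free, and $I$ is an independent set of $G$.

\subsection{A Basic Lemma}

Let $H^*$ arise from $H$ by subdividing every edge once. We use two simple facts.
\begin{enumerate}
\item[(F1)] $H^*$ contains $H$ as an induced subgraph, so $G$ is $H^*$-free.
\item[(F2)] A graph $\Gamma$ with $M\ge1$ vertices and at least $hM$ edges contains $H$ as a subgraph, not necessarily induced, on vertices of degree at least $h$ in $\Gamma$.
\end{enumerate}
For (F2), delete vertices of degree less than $h$ as long as possible. A nonempty graph remains, and the forest $H$ embeds in it greedily.

Let $Y_1,\ldots,Y_r$ be disjoint subsets of $V$, and let ${\cal K}_i$ be a family that fits $I\cap Y_i$ in $G[Y_i]$. A {\em blocker} is a set $N(x)$ with $x\in I$, or a member of some ${\cal K}_i$ that is disjoint from $I$. Thus no blocker meets $I$.

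\begin{lemm}\label{basic}
For all $h,q,r,m$ there is a constant $c$ with the following property. If ${\cal Q}$ is a family of nonempty subsets of $(Y_1\cup\cdots\cup Y_r)\setminus I$, each of size at most $q$, then
\begin{enumerate}
\item[$(i)$] some union of at most $c$ blockers meets every member of ${\cal Q}$, or
\item[$(ii)$] there are $Q_1,\ldots,Q_m\in{\cal Q}$ such that each vertex of $I$ has a neighbor in $Q_a$ for at most $q$ indices $a$.
\end{enumerate}
\end{lemm}

{\bf Proof.} For each $i$ fix $Y_i^+$, the order and the sets $F(u)$ as in Definition \ref{def:tame}. Each $F(u)$ lies in a blocker. For $Z\subseteq Y_i\setminus I$, let $\beta(Z)$ be the largest size of a subset of $Z$ that is independent in $Y_i^+$. Such a subset is also independent in $G$.

\medskip
{\bf Claim 1.} {\em Every $Z\subseteq Y_i\setminus I$ is covered by at most $\beta(Z)$ blockers.}

Take the first vertex $u$ of $Z$, remove $F(u)$ from $Z$, and repeat. The chosen vertices are independent in $Y_i^+$.

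\medskip
{\bf Claim 2.} {\em If $Z_1,\ldots,Z_j\subseteq Y_i\setminus I$ and $\beta(Z_a)\ge2j$ for all $a$, then there are distinct, pairwise nonadjacent vertices $z_1\in Z_1,\ldots,z_j\in Z_j$.}

We argue as for rainbow independent sets in chordal graphs \cite{ABKK}. Replace each $Z_a$ by a subset of size $2j$ that is independent in $Y_i^+$. Let $u$ be the first vertex of their union, say $u\in Z_j$, and put $z_j=u$. Removing $F(u)$ deletes at most two vertices from each other set, and the vertices left are distinct from and nonadjacent to $u$. Now apply induction.

\medskip
{\bf Claim 3.} {\em Let $\nu$ be a probability distribution on $I$, let $\varepsilon>0$, and put $\ell=\lceil4h/\varepsilon^2\rceil$. Then $W=\{w\in Y_i\setminus I:\nu(N(w)\cap I)\ge\varepsilon\}$ is covered by at most $2\ell$ blockers.}

Put $M=\ell+1$. If $\beta(W\setminus N(S))<\ell$ for some $S\subseteq I$ with $|S|\le M$, we are done by Claim 1. Suppose there is no such $S$, and draw $x_1,\ldots,x_M$ independently from $\nu$. For $a\ne b$, let $Z_{ab}$ be the set of vertices of $W$ that are adjacent to $x_a$ and $x_b$ and to no $x_f$ with $f\ne a,b$. Let $\Gamma$ be the graph on $\{1,\ldots,M\}$ in which $ab$ is an edge if $\beta(Z_{ab})\ge2h$.

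Fix $a,b$ and condition on all $x_f$ with $f\ne a,b$. By assumption, $W$ contains $\ell$ vertices that are independent in $Y_i^+$ and have no neighbor among these $x_f$. Each of them is adjacent to both $x_a$ and $x_b$ with probability at least $\varepsilon^2$. So with probability at least $\varepsilon^2/2$, at least $\varepsilon^2\ell/2\ge2h$ of them are. Hence the expected number of edges of $\Gamma$ is at least $\varepsilon^2\ell M/4\ge hM$.

Fix an outcome with at least $hM$ edges, and take a subgraph $H$ of $\Gamma$ as in (F2). For distinct vertices $a,f$ of it we have $x_a\ne x_f$. Indeed, $a$ has a neighbor $b\ne f$ in $\Gamma$, and the vertices of $Z_{ab}$ are adjacent to $x_a$ but not to $x_f$. By Claim 2 we can choose independent vertices $z_{ab}\in Z_{ab}$, one for each of the fewer than $h$ edges of this subgraph. Together with the corresponding $x_a$ they induce $H^*$, contrary to (F1). This proves Claim 3.

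\medskip
Write each member of ${\cal Q}$ as $\{u^1,\ldots,u^q\}$, with repetitions allowed. It suffices to treat separately the at most $r^q$ subfamilies in which, for each $s$, all vertices $u^s$ lie in the same set $Y_i$. So assume that ${\cal Q}$ is one of them, and is nonempty. Put
$$M=m(2qh+1),\qquad \delta=\frac{1}{2qM^3},\qquad \varepsilon=\frac{\delta}{2q}.$$
Call the sets $N(x)$, $x\in I$, and the sets $F(u)$ {\em tests}. By the minimax theorem, one of the following cases occurs.

{\bf Case 1}: There is a distribution on tests such that each member of ${\cal Q}$ meets a random test with probability at least $\delta$.

Then each member of ${\cal Q}$ has a vertex that lies in tests $N(x)$ of total probability at least $\varepsilon$, or in tests $F(u)$ of total probability at least $\varepsilon$. In each $Y_i\setminus I$, the vertices of the first kind are covered by a bounded number of blockers, by Claim 3 applied to the distribution conditioned on the tests $N(x)$. The set $W'$ of vertices of the second kind in $Y_i\setminus I$ has $\beta(W')\le2/\varepsilon$, because each $F(u)$ contains at most two vertices of an independent set of $Y_i^+$. So Claim 1 applies to $W'$, and $(i)$ holds.

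{\bf Case 2}: There is a distribution on ${\cal Q}$ such that each test meets a random member with probability less than $\delta$.

Draw $Q_1,\ldots,Q_M$ independently, where $Q_a=\{u_a^1,\ldots,u_a^q\}$. Let $\Gamma_s$ be the graph on $\{1,\ldots,M\}$ in which $ab$ is an edge if $u_a^s$ and $u_b^s$ have a common neighbor in $I$. Let $x_{ab}^s$ be the first such neighbor in a fixed order of $I$. Consider the following events, for all $s$ and all distinct $a,b,f$:
\begin{itemize}
\item $u_b^s\in F(u_a^s)$;
\item $x_{ab}^s$ is defined and has a neighbor in $Q_f$.
\end{itemize}
There are at most $2qM^3$ of them, and by independence each has probability less than $\delta$. Fix an outcome in which none occurs. Then $u_1^s,\ldots,u_M^s$ are distinct and pairwise nonadjacent, and $x_{ab}^s$ is adjacent to $u_a^s$, $u_b^s$ and no other of them. By (F1) and (F2), $\Gamma_s$ has fewer than $hM$ edges.

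Thus $\Gamma_1\cup\cdots\cup\Gamma_q$ has average degree less than $2qh$, and by Tur\'an's theorem it has an independent set of size $m$. For each $s$, a vertex of $I$ is adjacent to $u_a^s$ for at most one $a$ in this set. So $(ii)$ holds. \qed

\subsection{Good Families for $(H_1+\cdots+H_k)$-Free Graphs}

From now on let $H=H_1+\cdots+H_k$, where each $H_i$ is a tame connected induced subgraph of $S_{1,1,t}$ with at least two vertices, for some fixed $t$. A set $X\subseteq V$ is {\em basic} if $G[X]$ is $H_i$-free for some $i$. Single vertices are basic, and so are subsets of basic sets. The next notion extends the good claw-free families of \cite{BM} and the amiable families of \cite{GLMN}.

\begin{defi}
A family ${\cal S}$ of subsets of $V$ is a {\em good family} of $G$ if:
\begin{enumerate}
\item[$(i)$] Every member of ${\cal S}$ is basic.
\item[$(ii)$] Every independent set of $G$ is a subset of a member of ${\cal S}$.
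\end{enumerate}
\end{defi}

We compute a good family in polynomial time by induction on $k$. For $k=1$ we take $\{V\}$. Let $k\ge2$ and $H'=H_2+\cdots+H_k$. We use the following notation.
\begin{itemize}
\item If $G[X]$ is $H'$-free, then ${\cal S}'(X)$ is the good family of $G[X]$ computed by induction. Its members are basic.
\item If $X$ is basic, then ${\cal K}(X)$ is the family computed for $G[X]$ according to Definition \ref{def:tame}, for the least $i$ such that $G[X]$ is $H_i$-free.
\item $Z(X,X',X'')$ is the set of vertices with three distinct, pairwise nonadjacent neighbors, one in each of $X,X',X''$.
\end{itemize}
The constant $e$ below depends only on $H$ and is fixed in Lemma \ref{merge}.

\medskip
\noindent{\bf Algorithm Closure$(H)$}\\
{\bf Input:} An $H$-free graph $G$ with vertices $v_1,\ldots,v_n$.\\
{\bf Output:} A good family ${\cal S}$ of $G$.

\medskip
\noindent Let ${\cal D}_0$ consist of $\emptyset$ and all sets $\{v_i\}$ and $\{v_1,\ldots,v_i\}$.\\
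{\bf For} $j:=1$ {\bf to} $e$ {\bf do}\\
{\bf begin}\\
\hspace*{0.5cm}${\cal D}_j:={\cal D}_{j-1}$;\\
\hspace*{0.5cm}{\bf For all} $X,X',X''\in{\cal D}_{j-1}$ {\bf do}\\
\hspace*{1cm}1. Add $X\cup X'$, $X\setminus X'$, $N(X)$ and $Z(X,X',X'')$ to ${\cal D}_j$.\\
\hspace*{1cm}2. {\bf If} $X$ is basic {\bf then} add the members of ${\cal K}(X)$.\\
\hspace*{1cm}3. {\bf If} $G[X]$ is $H'$-free {\bf then} add the members of ${\cal S}'(X)$.\\
{\bf end};\\
Let ${\cal S}$ consist of the basic members of ${\cal D}_e$.

\begin{prop}\label{time}
For any constant $e$, Algorithm Closure$(H)$ runs in polynomial time.
\end{prop}

{\bf Proof.} Loop $j$ considers $|{\cal D}_{j-1}|^3$ triples, and for each it computes polynomially many sets in polynomial time. \qed

\medskip
It remains to show that $I$ lies in a member of ${\cal S}$. The {\em depth} of a set is the least $j$ such that it belongs to ${\cal D}_j$, if the loop is continued indefinitely. A {\em copy} is a vertex set inducing $H_1$, and $p=|V(H_1)|$. We write $O(1)$ for constants that depend only on $H$. They do not depend on the following parameter $d$, which is fixed in Lemma \ref{cover}.

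For $R\subseteq V$, let
$$\tau(R)=\mbox{the least number of basic sets of depth at most $d$ that cover $R\cap I$.}$$
The function $\tau$ is monotone and subadditive, and it is at most $1$ on single vertices. If $Q$ is a copy, then $A(Q)$ has depth $O(1)$ and induces an $H'$-free graph. So $I\cap A(Q)$ lies in a member of ${\cal S}'(A(Q))$, which is basic and has depth $O(1)$. We take $d$ at least this large. Then:
\begin{enumerate}
\item[(T1)] $\tau(A(Q))\le1$ for every copy $Q$.
\item[(T2)] $\tau(R)\le1$ if $R$ has depth at most $d$ and contains no copy.
\end{enumerate}
Our aim is to bound $\tau(V)$ by a constant. We need three preparatory lemmas.

\begin{lemm}\label{base}
Let $B$ have depth at most $j$, and let $\tau(B)\ge2$. Then there is $Y\subseteq B$, a union of two disjoint basic sets of depth $j+O(1)$, such that every copy disjoint from $B$ has a neighbor in $Y\cap I$.
\end{lemm}

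{\bf Proof.} By (T1), every copy disjoint from $B$ has a neighbor in $B\cap I$. Let $I'$ be a minimal subset of $B\cap I$ with this property. If $I'=\emptyset$, take $Y=\emptyset$. Otherwise pick $x\in I'$. By minimality, $I'\setminus\{x\}\subseteq A(Q)$ for some copy $Q$, so $I'\setminus\{x\}$ lies in some $C\in{\cal S}'(A(Q))$. Let $Y$ be the union of $\{x\}$ and $(C\cap B)\setminus\{x\}$. \qed

\begin{lemm}\label{clean}
Let $Y$ be a union of at most $4p+2$ disjoint basic sets of depth at most $j$. Let $R$ be disjoint from $Y$, and let $\tau(R)\ge4a$ for an integer $a\ge1$. Then there is $Y'\subseteq Y$ of depth $j+O(1)$ such that $Y'\cap I=Y\cap I$ and
$$\tau(R\setminus N(Q))\ge a\quad\mbox{for all }Q\subseteq Y'\mbox{ with }|Q|\le3.$$
\end{lemm}

{\bf Proof.} Let ${\cal Q}$ consist of the sets $Q\subseteq Y\setminus I$ with $|Q|\le3$ and $\tau(R\setminus N(Q))<a$. They are nonempty. For any $Q_1,\ldots,Q_4\in{\cal Q}$, subadditivity shows that the sets $R\setminus N(Q_i)$ do not cover $R\cap I$. So some vertex of $I$ has a neighbor in all four $Q_i$.

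Hence outcome $(ii)$ of Lemma \ref{basic} is impossible for $q=3$ and $m=4$, and some union $X$ of $O(1)$ blockers meets every member of ${\cal Q}$. This constant does not depend on $a$ or $d$. Put $Y'=Y\setminus X$. If $Q\subseteq Y'$ and $|Q|\le3$, then $Q\setminus I\notin{\cal Q}$, and $Q$ and $Q\setminus I$ have the same neighbors in $R\cap I$. \qed

\begin{lemm}\label{split}
There is a constant $g=O(1)$ with the following property. Let $B$ and $R$ be disjoint sets of depth at most $j$, where $j+g\le d$. Suppose that $\tau(B)\ge2$ and $\tau(R)\ge8a$ for an integer $a\ge1$. Then there is $U\subseteq B$ such that $R\cap N(U)$ and $R\setminus N(U)$ have depth at most $j+g$, and
$$\tau(R\cap N(U))\ge a,\qquad \tau(R\setminus N(U))\ge a.$$
\end{lemm}

{\bf Proof.} Take $Y\subseteq B$ from Lemma \ref{base}, and $Y'\subseteq Y$ from Lemma \ref{clean} applied with $2a$. Every copy in $R$ has a neighbor in $Y\cap I\subseteq Y'$. So $\tau(R\setminus N(Y'))\le1$ by (T2), and thus $\tau(R\cap N(Y'))\ge a$.

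Let $U=Y'\cap\{v_1,\ldots,v_i\}$, where $i$ is least with $\tau(R\cap N(U))\ge a$. Then $v_i\in U$, and
$$R\setminus N(v_i)\ \subseteq\ (R\setminus N(U))\cup(R\cap N(U\setminus\{v_i\})).$$
The left side has $\tau\ge2a$, and the last set has $\tau<a$. Hence $\tau(R\setminus N(U))\ge a$. All sets used have depth $j+O(1)$, which defines $g$. \qed

\begin{lemm}\label{cover}
There is a constant $d=O(1)$ for which $\tau(V)\le8^{L+1}+1$, where $L=t+2p$.
\end{lemm}

{\bf Proof.} The proof applies Lemma \ref{split} $L$ times and then performs a bounded number of further steps. So the depths that occur are bounded by a constant that does not depend on $d$. We let $d$ exceed this constant by $g$.

Suppose that $\tau(V)\ge8^{L+1}+2$. Let $B_0$ be the shortest initial segment of $v_1,\ldots,v_n$ with $\tau(B_0)=2$, and let $R_0=V\setminus B_0$. Then $\tau(R_0)\ge8^{L+1}$. For $j=1,\ldots,L$, apply Lemma \ref{split} to $B_{j-1}$ and $R_{j-1}$ with $a=8^{L+1-j}$. This gives $U_j\subseteq B_{j-1}$ such that
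$$B_j=R_{j-1}\cap N(U_j)\quad\mbox{and}\quad R_j=R_{j-1}\setminus N(U_j)$$
both have $\tau\ge8^{L+1-j}\ge8$. The sets $B_0,\ldots,B_L,R_L$ partition $V$. Every vertex of $B_j$ has a neighbor in $U_j$, and no vertex of $R_j=B_{j+1}\cup\cdots\cup B_L\cup R_L$ has one. Therefore:
\begin{enumerate}
\item[$(*)$] Every $y\in B_j$ starts an induced path $y,u_j,\ldots,u_1$ with $u_i\in U_i$, and none of $u_1,\ldots,u_j$ has a neighbor in $R_j$.
\end{enumerate}

For each of the $2p+1$ indices $j=t,\ldots,L$, take $Y_j\subseteq B_j$ from Lemma \ref{base}. Apply Lemma \ref{clean} to their union, with $R=R_L$ and $a=2$. Let $Y'$ be the resulting set, and put $Y'_j=Y'\cap B_j$. Let $Z$ be the union of the sets $Z(Y'_a,Y'_b,Y'_c)$ over all $t\le a<b<c\le L$.

A copy in $R_L$ has a neighbor in $Y'_j\cap I$ for each of the $2p+1$ indices. So one of its $p$ vertices has such neighbors for three indices. These neighbors are pairwise nonadjacent, so that vertex belongs to $Z$. By (T2), $\tau(R_L\setminus Z)\le1$. Since $\tau(R_L)\ge8$, there is a vertex $z\in R_L\cap Z\cap I$.

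Let $y_a\in Y'_a$, $y_b\in Y'_b$, $y_c\in Y'_c$ be pairwise nonadjacent neighbors of $z$, where $a<b<c$. Take the path $y_a,u_a,\ldots,u_1$ from $(*)$. As $y_b,y_c,z\in R_a$, the vertices
$$z,\ y_b,\ y_c,\ y_a,\ u_a,\ldots,u_1$$
induce $S_{1,1,a+1}$ with center $z$. Since $a\ge t$, they include a copy $Q$.

Let $x$ be a vertex of $I$ in $R_L\setminus N(\{y_a,y_b,y_c\})$. Then $x\ne z$, and $x$ is nonadjacent to $z$ because both lie in $I$. By $(*)$ it is also nonadjacent to $u_1,\ldots,u_a$. So $x\in A(Q)$, and the choice of $Y'$ gives
$$\tau(A(Q))\ \ge\ \tau(R_L\setminus N(\{y_a,y_b,y_c\}))\ \ge\ 2.$$
This contradicts (T1). \qed

\medskip
Finally we pass from boundedly many basic sets to a single one.

\begin{lemm}\label{merge}
There is a constant $e=O(1)$ such that $I$ is contained in a basic set of depth at most $e$.
\end{lemm}

{\bf Proof.} By Lemma \ref{cover}, $I$ lies in a union $Y$ of $O(1)$ basic sets of depth $O(1)$. Taking differences, we may assume that they are disjoint. Apply Lemma \ref{basic} with $q=p$ and $m=ph$ to the sets $Q\setminus I$, where $Q$ ranges over the copies in $Y$. These sets are nonempty, since $H_1$ has an edge.

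{\bf Case 1}: A union $X$ of $O(1)$ blockers meets all these sets.

Then $Y\setminus X$ contains $I$ and no copy. So it is basic, and its depth is $O(1)$.

{\bf Case 2}: There are copies $Q_1,\ldots,Q_m$ such that each vertex of $I$ has a neighbor in $Q_a\setminus I$ for at most $p$ indices $a$.

As $H_1$ has no isolated vertex, every vertex of $I\cap N[Q_a]$ has a neighbor in $Q_a\setminus I$. Let $C$ be the set of all vertices that lie in $N[Q_a]$ for at most $p$ indices $a$. Then $I\subseteq C$, and $C$ has depth $O(1)$. A set inducing $H'$ in $C$ would meet at most $p|V(H')|<m$ of the sets $N[Q_a]$. It would therefore lie in some $A(Q_a)$ and form $H$ together with $Q_a$. So $G[C]$ is $H'$-free, and $I$ lies in a member of ${\cal S}'(C)$. \qed

\medskip
Proposition \ref{time} and Lemma \ref{merge} complete the induction on $k$.

\begin{theo}\label{family}
Let $H_1,\ldots,H_k$ be tame connected induced subgraphs of $S_{1,1,t}$, each with at least two vertices. Then a good family of any $(H_1+\cdots+H_k)$-free graph can be computed in polynomial time. In particular, this holds if each $H_i$ is a path on two to six vertices, a claw or a fork. \qed
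\end{theo}

The last sentence follows from Propositions \ref{p6} and \ref{fork}, since $P_6$ and the fork are induced subgraphs of $S_{1,1,4}$. By the proof of Proposition \ref{p6}, an extension of Theorem \ref{pmc} to a longer path would carry over to disjoint unions as well.

\section{MWIS for $l(P_6+\mbox{Fork})$-Free Graphs}

{\bf Algorithm MWIS$(l)$}\\
{\bf Input:} An $l(P_6+\mbox{fork})$-free graph $G$ with vertex weights.\\
{\bf Output:} A maximum weight independent set of $G$.
\begin{itemize}
\item[(1)] Compute a good family ${\cal S}$ of $G$ by Algorithm Closure$(l(P_6+\mbox{fork}))$.
\item[(2)] Solve MWIS in $G[X]$ for every $X\in{\cal S}$, and return the heaviest set found.
\end{itemize}

\begin{theo}\label{main}
For any constant $l$, Algorithm MWIS$(l)$ solves MWIS for $l(P_6+\mbox{\em fork})$-free graphs in polynomial time.
\end{theo}

{\bf Proof.} {\em Correctness}: An optimal independent set of $G$ lies in a member of ${\cal S}$.

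{\em Time bound}: By Theorem \ref{family}, step (1) takes polynomial time, so ${\cal S}$ has polynomial size. Each $G[X]$ is $P_6$-free or fork-free, so Theorem \ref{known} applies in step (2). \qed

\medskip
A path or subdivided claw with no induced $P_7$, $S_{1,1,3}$ or $S_{1,2,2}$ is an induced subgraph of $P_6$ or of the fork. This gives the following.

\begin{coro}
Let every component of $H$ be a path or a subdivided claw. If $H$ contains none of $P_7$, $S_{1,1,3}$, $S_{1,2,2}$ as an induced subgraph, then MWIS can be solved in polynomial time for $H$-free graphs. \qed
\end{coro}

Good families also apply to {\em Max-Weight List $2$-Colorable Induced Subgraph}. Here each vertex has a weight and a list contained in $\{1,2\}$, and one seeks a heaviest induced subgraph that has a proper coloring from the lists. If all lists equal $\{1,2\}$, the problem is equivalent to weighted {\em Odd Cycle Transversal}. In the next theorem, $(i)$ is proved in \cite{GLMN} by a reduction to MWIS in perfect graphs, and $(ii)$ is collected there from earlier work.

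\begin{theo}\label{glmn}{\bf \cite{GLMN}}
\begin{enumerate}
\item[$(i)$] If $G[X_1]$ and $G[X_2]$ are $P_4$-free, then a heaviest solution whose color classes lie in $X_1$ and $X_2$, respectively, can be found in polynomial time.
\item[$(ii)$] Both problems are polynomial for $(P_5+lK_1)$-free graphs. Both are {\em NP}-hard for $H$-free graphs if $H$ is not an induced subgraph of $lP_4$ or of $P_5+lK_1$ for any $l$. \qed
\end{enumerate}
\end{theo}

\begin{coro}\label{oct}
For $H$-free graphs, Odd Cycle Transversal and Max-Weight List $2$-Colorable Induced Subgraph can be solved in polynomial time if $H$ is an induced subgraph of $lP_4$ or of $P_5+lK_1$ for some $l$, and are {\em NP}-hard otherwise.
\end{coro}

{\bf Proof.} Only $lP_4$-free graphs remain to be treated. By Theorem \ref{family}, we can list polynomially many sets that induce $P_4$-free graphs and cover all independent sets. Apply Theorem \ref{glmn} $(i)$ to every ordered pair of them, and keep the best solution. \qed

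\section{Independent Sets in $2K_3$-Free Graphs}

For every $F$ without isolated vertices, the independent sets of an $lF$-free graph can be covered by $n^{O(\log n)}$ induced $F$-free subgraphs \cite{GLMN}. One might hope that a polynomial bound as in Theorem \ref{family} holds for all such $F$. It fails for the triangle, by the following result of Balodis, Ben-David, G\"o\"os, Jain and Kothari.

\begin{theo}\label{ass}{\bf \cite{BBGJK}}
For infinitely many $m$, there is a graph with chromatic number at least $m^{(\log m)^{1-o(1)}}$ whose edge set can be partitioned into $m$ complete bipartite graphs. \qed
\end{theo}

Our construction adapts an encoding of Alon, Hanneke, Holzman and Moran \cite{AHHM}.

\begin{prop}
For infinitely many $n$, there is a $2K_3$-free graph on $n$ vertices whose independent sets cannot be covered by fewer than $n^{(\log n)^{1-o(1)}}$ triangle-free induced subgraphs.
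\end{prop}

{\bf Proof.} Let $\Gamma$ be as in Theorem \ref{ass}, and let the $i$-th complete bipartite graph have sides $L_i$ and $R_i$. Let $G$ have vertices $a_i,b_i,c_i$ for $1\le i\le m$. Join $c_i$ to $a_i$ and $b_i$, and join $a_i$ to $b_j$ whenever $L_i\cap R_j=\emptyset$. The triangles of $G$ are exactly the sets $\{a_i,b_i,c_i\}$. For $i\ne j$, one of $L_i\cap R_j$ and $L_j\cap R_i$ is empty, since otherwise some edge of $\Gamma$ would be covered twice. So any two triangles are joined by an edge, and $G$ is $2K_3$-free.

For $x\in V(\Gamma)$, the set
$$I_x=\{a_i:x\in L_i\}\cup\{b_i:x\in R_i\}\cup\{c_i:x\notin L_i\cup R_i\}$$
is independent in $G$. Let $G[C]$ be triangle-free, and put $X=\{x:I_x\subseteq C\}$. If the $i$-th bipartite graph has an edge inside $X$, then $a_i,b_i\in C$. Hence $c_i\notin C$, and $L_i,R_i$ split $X$ into two nonempty parts. This happens for at most one $i$, because for any two such splits some pair of vertices is separated by both. So $\Gamma[X]$ is bipartite. Covering all sets $I_x$ therefore takes at least $\chi(\Gamma)/2$ sets $C$, while $n=3m$. \qed

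\end{document}
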